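# Superconductivity beyond the spinodal limit mediated by coherently coupled condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate (BEC) can supply the attraction that pairs fermions, and this attraction is largest close to an instability of the condensate. We show that the resulting critical temperature is limited by the conservation of the boson species, and that a coherent (Rabi) coupling between two components removes this limit. Within Eliashberg theory, every stable condensate with contact interactions and conserved species obeys $T_c\le E_*/4\pi$, where $E_*$ is proportional to the condensate density and to the square of the Bose-Fermi coupling. This includes a spinor BEC at its spinodal point. For a Rabi frequency $\Omega$ we derive upper and lower bounds that merge, for heavy bosons, into $T_c=0.129\sqrt{E_*\Omega}$. The critical temperature is then linear in the coupling instead of quadratic, and it exceeds the limit by a factor $1.62\sqrt{\Omega/E_*}$. Higher angular momentum channels are enhanced by the same power of $\Omega$.

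---

A BEC is a pairing mediator whose properties can be controlled [1,2], and the natural way to strengthen the attraction it induces is to make it soft. A soft medium is also slow, however, and it is easily destabilized by the fermions that it is meant to pair [3]. How much of the enhanced attraction can be converted into a higher critical temperature $T_c$?

Several works have addressed parts of this question. Enss and Zwerger studied pairing near phase separation [4], and Kinnunen, Wu, and Bruun found that static calculations strongly overestimate $T_c$ [5]. Bighin *et al.* proposed using the spin mode of a two-component BEC, which softens at the spinodal point [6]. They obtained a resonant interaction and, from a BCS gap equation, a $T_c$ of several percent of the Fermi temperature $T_F$. Recently, Mishra included fermionic feedback and Landau damping at the instability of a single Bose gas [7]. He found a $T_c$ that grows with the boson mass and left open how this growth ends. All of these proposals conserve the number of bosons in each component. Coherently coupled condensates, which do not, are well studied [8,9] and have been proposed as tunable baths for impurities [10]. We are not aware of their use as pairing mediators.

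In this Letter, we derive a ceiling on $T_c$ for mediators with conserved species, valid for any masses, densities, and contact couplings. We then show that a coherently coupled condensate exceeds this ceiling by a factor that grows as $\sqrt\Omega$. Its static interaction is the same as that of Ref. [6], but its critical mode responds much faster. All bounds on $T_c$ are exact consequences of the Eliashberg equation with the dressed interaction given below. The derivations are in the Supplemental Material (SM).

*Critical point of the coherently coupled mixture.* We consider a two-dimensional gas of spin-1/2 fermions with mass $m_F$ and density $n_F$, and set $\hbar=k_B=1$. The Fermi energy is $E_F=k_F^2/2m_F$, and the density of states for both spins is $N_0=m_F/\pi$. The bosons have mass $m$, total density $N$, and two equally populated internal states. In the rotating frame,

$$
\hat H=\hat H_F+\int d^2r\Big[\sum_{j=1,2}\Big(\frac{|\nabla\psi_j|^2}{2m}+\frac g2 n_j^2\Big)+g_{12}n_1n_2-\frac\Omega2(\psi_1^\dagger\psi_2+\text{h.c.})+g_F\,s\,(\rho-n_F)\Big].\tag{1}
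$$

Here $\hat H_F$ is the fermion kinetic energy, $\rho$ is the fermion density, and $s=n_1-n_2$. The mean-field shift $g_Fn_Fs$ has been cancelled by the detuning of the drive. For $\Omega=0$, Eq. (1) describes the spin sector of Ref. [6]. Asymmetric couplings are treated in the SM.

Besides $\Omega$ and $E_F$, the problem contains three energies:

$$
E_*=2NN_0g_F^2,\qquad \epsilon_b=\frac{k_F^2}{m},\qquad \delta=\Omega+N(g-g_{12})-E_*.\tag{2}
$$

They are the coupling energy, the mean boson recoil energy for scattering on the Fermi surface, and the detuning from the critical point. The term $-E_*$ in $\delta$ is the softening of the spin mode by the Fermi sea. We also write $a=E_*/2\epsilon_b$.

Stability requires $\delta\ge0$. For $\Omega=0$, the point $\delta=0$ is the shifted spinodal. For $\Omega>0$, it is the paramagnetic-ferromagnetic critical point [8], shifted by the fermions. Within mean-field theory and the local density approximation, the uniform mixture is the global energy minimum for all $0\le\delta\le\Omega$, provided $g>N_0g_F^2$ (SM). Macroscopic phase separation therefore does not preempt this critical point.

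*Induced interactions.* Exchange of the spin mode produces an attraction $-U$ between fermions. We treat the bosons in Bogoliubov theory and the fermionic feedback in the random phase approximation. At momentum transfer $q$ and Matsubara frequency $\nu$,

$$
N_0U(q,\nu)=\frac{E_*}{\delta+\epsilon_q+\dfrac{\nu^2}{\epsilon_q+\Omega}+E_*L(q,\nu)},\qquad\epsilon_q=\frac{q^2}{2m}.\tag{3}
$$

The function $L=1-\Pi/N_0$ contains the Lindhard function $\Pi$ and describes Landau damping. It vanishes at $\nu=0$ for $q\le2k_F$.

For scattering on the Fermi surface through an angle $\theta$, one has $\epsilon_q=\epsilon_b(1-\cos\theta)$. The coupling in the channel with angular momentum $\ell\ge0$ is

$$
\lambda_\ell(\nu)=\frac{N_0}{2}\big\langle\cos(\ell\theta)\,U(q,\nu)\big\rangle,\tag{4}
$$

where the brackets denote the average over $\theta$. Its static $s$-wave value is

$$
\lambda_0(0)=\frac{E_*}{2\sqrt{\delta(\delta+2\epsilon_b)}}.\tag{5}
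$$

This is the resonance of Ref. [6], with their $\delta g$ read as $\delta/N$. At fixed $\delta$ it does not depend on $\Omega$.

The coherent coupling acts instead on the inertial term $\nu^2/(\epsilon_q+\Omega)$. When the spin is conserved, a local polarization can only build up by transporting bosons. The inertia then diverges as $q\to0$, which is where the static interaction is resonant. The drive converts one species into the other locally and keeps the inertia finite.

*Critical temperature.* The linearized Eliashberg equation on the Fermi surface reads [11]

$$
\Big[2n+1+\lambda_0(0)+2\sum_{k=1}^n\lambda_0(\nu_k)\Big]y_n=\sum_{n'\ge0}\big[\lambda_\ell(\nu_{n-n'})+\lambda_\ell(\nu_{n+n'+1})\big]y_{n'}.\tag{6}
$$

Here $\nu_k=2\pi kT$, and $y_n$ with $n\ge0$ is the gap divided by the fermionic Matsubara frequency. We write $T_c^{(\ell)}$ for the highest temperature of instability in channel $\ell$, and $T_c=T_c^{(0)}$. One always has $T_c^{(\ell)}\le T_c$. The divergent coupling (5) cancels from the $s$-wave equation, so $T_c$ is decided at nonzero frequencies [12].

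We first consider mediators without coherent coupling. Take any number of conserved condensed species, with arbitrary masses, densities $n_i$, mutual contact interactions, and couplings $g_{Fi}$ to the fermion density. Define $E_*=2N_0\sum_in_ig_{Fi}^2$, which agrees with Eq. (2). If the mixture is stable, then $\lambda_0(\nu)\le E_*/4|\nu|$, and in every channel

$$
T_c^{(\ell)}\le\frac{E_*}{4\pi}\qquad\text{(conserved species).}\tag{7}
$$

This ceiling applies to both the spinodal and the droplet instabilities of Ref. [6]. It also applies to the degenerate Bose gas of Ref. [7], whose estimate is $T_c\sim E_*^2/\epsilon_b$ in our notation. That growth with the boson mass must therefore end once $\epsilon_b$ is of order $E_*$.

We now switch on the drive. The $s$-wave $T_c$ increases monotonically with $\Omega$ at fixed $\delta$, and with decreasing $\delta$ at fixed $\Omega$. For all parameters with $\delta\ge0$ it obeys

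$$
T_c\le\frac1{2\pi}\sqrt{\frac{\kappa_2}{2}E_*(\Omega+\epsilon_b)},\tag{8}
$$

where $\kappa_2=1.31814\ldots$ is the Allen-Dynes constant [11,13]. Conversely, $T_c\ge T$ for every $T$ that satisfies

$$
\frac{(2\pi T)^2}{\Omega}<\Big[\frac{\kappa_2}{2}-\eta(T)\Big]E_*-\epsilon_b-\delta,\qquad
\eta(T)=\frac{4T}{E_F}\operatorname{arsinh}\sqrt{\frac{E_F}{\pi T}}.\tag{9}
$$

The function $\eta$ accounts for Landau damping and vanishes as $T/E_F\to0$.

The two bounds merge when $\epsilon_b,\delta\ll E_*$, $\epsilon_b\ll\Omega$, and $\sqrt{E_*\Omega}\ll E_F$. This gives our central result,

$$
\boxed{\,T_c\simeq0.129\sqrt{E_*\Omega}=1.62\sqrt{\frac{\Omega}{E_*}}\;\frac{E_*}{4\pi}\,}\tag{10}
$$

with a relative error of order $\epsilon_b/\Omega+(\epsilon_b+\delta)/E_*+\eta$. The critical temperature is proportional to $|g_F|\sqrt N$, whereas the ceiling (7) is proportional to $g_F^2N$. Their ratio is unbounded: it diverges, for example, at $\Omega=E_F$ as $E_*/E_F\to0$ with sufficiently heavy bosons.

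The enhancement does not require precise tuning. At $\delta=E_*/4$, where $\lambda_0(0)\simeq2$, Eq. (9) still gives $T_c\ge0.10\sqrt{E_*\Omega}$ in the same limit.

The enhancement also extends to arbitrary $a$ and to higher angular momenta. Define

$$
b_\ell=1+2\ell a,\qquad M_\ell=\sqrt{1+(4a/5b_\ell)^2}-1 .
$$

For $0\le\delta<\epsilon_bM_\ell$ we find

$$
2\pi T_c^{(\ell)}\ge\min\Big\{\sqrt{\Omega(\epsilon_bM_\ell-\delta)},\ \frac{3E_F}{50\,b_\ell}\frac{M_\ell}{M_\ell+2}\Big\},\tag{11}
$$

$$
2\pi T_c^{(\ell)}\le E_*\sqrt{1+\frac{\Omega}{2\epsilon_b}}.\tag{12}
$$

Suppose that $\Omega\gg\epsilon_b$, that $\delta\ll\epsilon_bM_\ell$, and that the first entry in Eq. (11) is the smaller one. Then both bounds grow as $\sqrt\Omega$ in every channel. For $b_\ell\simeq1$ and $a\ll1$ they differ by a factor of $5/2$. Together with Eq. (8), they determine the $s$-wave result for every $a$ up to a numerical factor:

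$$
T_c\sim E_*\sqrt{\frac{\Omega}{E_*+\epsilon_b}}.\tag{13}
$$

The second entry in Eq. (11) comes from Landau damping and ends the guaranteed growth. At fixed $a$ and $\ell$, the gain over the ceiling (7) is by then proportional to the mass ratio $m/m_F$.

*Experimental realizations.* The mechanism favors light fermions in a condensate of heavy atoms with two coherently driven hyperfine states. The ferromagnetic transition of such a condensate has been observed without fermions [9]. In the simplest case, $g=g_{12}$, the undriven mixture is unstable, and a drive $\Omega=E_*$ brings it to the critical point. Equation (10) then gives $T_c\simeq0.129E_*$, which already exceeds the ceiling. Larger gains require immiscible bare interactions, $N(g_{12}-g)=\Omega-E_*-\delta$.

The table lists direct evaluations of Eqs. (7)–(9) for $\Omega=2E_F$ and $\delta=0.005E_F$. The first mass ratio is that of $^6$Li in $^{133}$Cs. The second would require a lattice-enhanced effective mass for the bosons.

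| $m/m_F$ | $E_*/E_F$ | $T_c/T_F$ with drive | Ceiling (7) on $T_c/T_F$ |
|---|---|---|---|
| 22 | 0.3 | between 0.035 and 0.103 | 0.024 |
| 100 | 0.1 | between 0.030 and 0.059 | 0.008 |

For $N=200\,n_F$, the first row corresponds to $m_Fg_F=0.086$ and $m(g_{12}-g)=0.59$, with $mg>0.052$ for stability. We have not identified specific hyperfine states with these couplings. The typical dressed mode frequency $\sqrt{\Omega(\delta+\epsilon_b)}$ is $0.44E_F$ in the first row and $0.22E_F$ in the second, so corrections to Eliashberg theory may be appreciable. For excitons with $m\approx2m_F$, our bounds do not establish a useful gain.

*Discussion.* The approximations behind Eqs. (3) and (6) rest on standard power counting, which we do not claim as a proof. Anharmonic boson terms are suppressed for $N\to\infty$ at fixed $E_*$, $\Omega$, $Ng$, and $Ng_{12}$, with $\delta$ understood as the renormalized detuning near $T_c$. At fixed $a$ and fixed $\delta/E_*>0$, the window $\epsilon_b\ll\Omega\ll E_F^2/\epsilon_b$ is the adiabatic limit at fixed coupling strength, where Migdal's argument applies. The window widens with $m/m_F$, and the gain grows without bound inside it. The limits $a\to\infty$ and $\delta/E_*\to0$, which fix the prefactor in Eq. (10), should be taken afterwards.

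Our $T_c$ is the pairing temperature, which is expected to approach the Berezinskii-Kosterlitz-Thouless temperature for $T_c\ll T_F$. The local density argument for stability does not exclude self-trapping on the scale $1/k_F$. That effect limits Eliashberg theory in the Holstein model [14], and it may set a minimum $\delta/E_*$ for $a\gg1$.

The square-root law itself is the strong-coupling limit of Allen and Dynes [11]. Its connection with a mode softened by the fermions is known for phonons [15,16]. What is new here is that species conservation confines condensate mediators to the much lower ceiling (7), and that a coherent drive lifts this restriction in a stable mixture. The ceiling concerns linear coupling to Bogoliubov modes within Fermi-surface Eliashberg theory. It does not cover rotons, mixed dimensions [17], or resonant Bose-Fermi scattering [18,19], and we do not claim a larger absolute $T_c/T_F$ than those proposals.

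In conclusion, the static resonance near a condensate instability does not by itself determine $T_c$. Driving the conversion between the two components leaves this resonance unchanged and raises $T_c$ parametrically above what the spinodal mechanism can reach at the same coupling energy.

---

# Supplemental Material

## Spin mode of the driven mixture

Write $\psi_j=\sqrt{n_j}e^{i\varphi_j}$ and $\varphi=\varphi_1-\varphi_2$. At quadratic order the spin sector decouples from the total density. Its Euclidean action is

$$
S=\sum_{q,\nu}\Big[\frac{\epsilon_q+\Omega+N(g-g_{12})}{4N}|s|^2+\frac{N(\epsilon_q+\Omega)}{4}|\varphi|^2+\frac i2s^*\partial_\tau\varphi\Big].
$$

Integrating out $\varphi$ adds $\nu^2|s|^2/[4N(\epsilon_q+\Omega)]$. The fermion bubble adds

$$
-\tfrac12g_F^2\Pi|s|^2=-\frac{E_*(1-L)}{4N}|s|^2 .
$$

The result is $S=\sum X|s|^2/4N$, where $X$ is the denominator in Eq. (3). Hence $U=g_F^2\langle|s|^2\rangle=2Ng_F^2/X$, which is Eq. (3). Equation (5) follows from

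$$
\Big\langle\frac1{1-\cos\theta+M}\Big\rangle=\frac1{\sqrt{M(M+2)}}.\tag{S1}
$$

## Stability against phase separation

Let $N'$ be the local boson density, and set $Y=\sqrt{N'^2-s^2}$ and $\delta\rho=\rho-n_F$. The fermion kinetic energy density is $\rho^2/2N_0$. Omitting the non-negative boson gradient energy, the grand potential density relative to the uniform state is

$$
f=\frac{g+g_{12}}4(N'-N)^2+\frac{g-g_{12}}4s^2+\frac\Omega2(N'-Y\cos\varphi)+\frac{\delta\rho^2}{2N_0}+g_Fs\,\delta\rho .
$$

Completing the square in $\delta\rho$ changes the coefficient of $s^2$ to $-(\Omega-\delta)/4N$. Substituting $s^2=N'^2-Y^2$ then gives the identity

$$
f=\frac{(\delta\rho+N_0g_Fs)^2}{2N_0}+\frac\Omega2Y(1-\cos\varphi)+\frac{g-N_0g_F^2}{2}(N'-N)^2+\frac{\Omega-\delta}{4N}(Y-N)^2+\frac\delta2(N'-Y).
$$

Every term is non-negative for $0\le\delta\le\Omega$ and $g>N_0g_F^2$. If $\Omega>0$, the sum vanishes only in the uniform state, even at $\delta=0$.

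## Bound on the Landau damping

We use the zero-temperature Lindhard function [20], as appropriate for $T\ll E_F$. With $z=q/2k_F$ and $u=|\nu|/v_Fq$,

$$
L=z^{-1}\operatorname{Re}\sqrt{(z+iu)^2-1}.
$$

Set $z+iu=\cosh(\alpha+i\beta)$ with $\alpha\ge0$ and $0\le\beta\le\pi/2$. Then

$$
L=\tanh\alpha,\qquad\frac{z^2}{\cosh^2\alpha}+\frac{u^2}{\sinh^2\alpha}=1 .
$$

It follows that $0\le L<1$, that $L$ increases with $|\nu|$, and that $\sinh\alpha\le u/\sqrt{1-z^2}$ for $z<1$. On the Fermi surface $z=|\sin(\theta/2)|$, so

$$
L\le\frac{x}{\sqrt{x^2+\sin^2\theta}},\qquad x=\frac{|\nu|}{2E_F}.\tag{S2}
$$

Substituting $t=\tan\theta$ and using the symmetry $t\to x/t$, we obtain

$$
\langle L\rangle\le\frac{2x}\pi\int_0^\infty\frac{dt}{\sqrt{(1+t^2)(x^2+t^2)}}\le\frac{4x}\pi\int_0^{\sqrt x}\frac{dt}{\sqrt{x^2+t^2}}=\frac{4x}\pi\operatorname{arsinh}\frac1{\sqrt x}.
$$

At $\nu=\nu_k$ with $k\ge1$, this implies

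$$
\langle L\rangle\le k\,\eta(T).\tag{S3}
$$

## Stability criteria for the Eliashberg equation

Let $Q_\ell[y]$ be the quadratic form obtained by multiplying the left side minus the right side of Eq. (6) by $y_n$ and summing over $n$. The normal state is unstable if $Q_\ell[y]<0$ for some finitely supported real $y$. We define $T_c^{(\ell)}$ as the supremum of such temperatures.

The zero-frequency couplings enter only through $\lambda_0(0)-\lambda_\ell(0)\ge0$. This difference remains finite at $\delta=0$ by Eq. (S7) below. Since $U\ge0$, we have $|\lambda_\ell|\le\lambda_0$ and thus $Q_\ell[y]\ge Q_0[|y|]$. This proves $T_c^{(\ell)}\le T_c$.

From now on we abbreviate $\Lambda_k=\lambda_0(\nu_k)$ for $k\ge1$ and $p_n=2n+1$.

*Comparison principle.* We use the following known results. Define

$$
\kappa[\Lambda]=\sup_y\Big\{1-\frac{Q_0[y]}{\sum_np_ny_n^2}\Big\}.
$$

This functional is homogeneous of degree one in $\Lambda$, and instability is equivalent to $\kappa>1$. If $\Lambda$ is positive, non-increasing, and summable, and $\Lambda'$ is summable with $\Lambda'_k\ge\Lambda_k$ for all $k$, then $\kappa[\Lambda']\ge\kappa[\Lambda]$ [21]. The first-order version goes back to Ref. [22]. For $\Lambda_k=k^{-2}$, one has $\kappa=\kappa_2=1.31814\ldots$ [13,21].

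*Kernels bounded by $1/\nu$.* We show that

$$
\lambda_0(\nu)\le\frac C\nu\ \text{ for all }\nu>0\quad\Longrightarrow\quad T_c\le\frac C\pi.\tag{S4}
$$

The argument is a weighted row-sum estimate of the kind used for power-law kernels in Ref. [23]. Apply

$$
2y_ny_{n'}\le y_n^2\,\frac{p_n}{p_{n'}}+y_{n'}^2\,\frac{p_{n'}}{p_n}
$$

to the pairing terms. This gives $Q_0[y]\ge\sum_np_ny_n^2(1-S_n)$, where, writing $p=p_n$,

$$
S_n=\sum_{k\ge1}\Lambda_k\Big[\frac1{|p-2k|}+\frac1{p+2k}\Big]-\frac2p\sum_{k=1}^n\Lambda_k
=\frac2p\sum_{k\ge1}k\Lambda_k\Big[\frac1{|p-2k|}-\frac1{p+2k}\Big].
$$

The second equality holds term by term, separately for $k\le n$ and $k>n$. The last bracket is positive, and its sum over $k$ telescopes to

$$
\sum_{j\ \rm odd,\ j<p}\frac1j+\sum_{j\ \rm odd,\ j\le p}\frac1j\le n+(n+1)=p .
$$

Therefore $S_n\le2\sup_kk\Lambda_k\le C/\pi T$. Hence $Q_0\ge0$ for all $T\ge C/\pi$, which proves Eq. (S4).

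## Ceiling for conserved species

Let species $i$ have mass $m_i$ and dispersion $\epsilon_i=q^2/2m_i$. Let $G=(g_{ij})$ be the matrix of boson couplings and $w=(g_{Fi})$. Integrating out the phases and the fermions gives the action $\frac12\sum\delta n^\dagger K\,\delta n$, with

$$
K=D+(G-N_0ww^{\mathsf T})+N_0L\,ww^{\mathsf T},\qquad D_{ij}=\delta_{ij}\frac{\epsilon_i^2+\nu^2}{2n_i\epsilon_i}.
$$

Stability at $\nu=0$ and $q\to0$ requires the second matrix to be positive semidefinite. The third is positive semidefinite because $L\ge0$. Hence $K\ge D>0$, and

$$
U=w^{\mathsf T}K^{-1}w\le w^{\mathsf T}D^{-1}w=\sum_i\frac{2n_ig_{Fi}^2\,\epsilon_i}{\epsilon_i^2+\nu^2}\le\frac1{|\nu|}\sum_in_ig_{Fi}^2 .\tag{S5}
$$

Thus $\lambda_0(\nu)\le E_*/4|\nu|$, and Eq. (S4) yields Eq. (7).

The same argument applies if the fermionic feedback is omitted and $G\ge0$, so the ceiling does not depend on whether the couplings are regarded as bare or renormalized. The middle expression in Eq. (S5) corresponds to an Eliashberg function of area $E_*/4$. The comparison principle and Leavens's area bound [21,24], whose constant is determined numerically, would lower the ceiling to about $0.058E_*$. We do not use this refinement.

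## Bounds at finite Rabi frequency

*Monotonicity and Eq. (8).* The sequence $\Lambda_k$ defined by Eqs. (3) and (4) is positive and decreasing. Keeping only the inertial term in $X$ gives

$$
\Lambda_k\le\frac{E_*\langle\epsilon_q+\Omega\rangle}{2\nu_k^2}=\frac{E_*(\Omega+\epsilon_b)}{2(2\pi T)^2}\,\frac1{k^2},
$$

so it is also summable. Each $\Lambda_k$ increases with $\Omega$ and decreases with $\delta$, and the comparison principle gives the stated monotonicity of $T_c$. It also gives $\kappa\le\kappa_2E_*(\Omega+\epsilon_b)/[2(2\pi T)^2]$, which proves Eq. (8).

*Equations (9) and (10).* Jensen's inequality $\langle1/X\rangle\ge1/\langle X\rangle$ and Eq. (S3) give

$$
\Lambda_k\ge\frac{E_*/2}{\delta+\epsilon_b+k^2(2\pi T)^2/\Omega+kE_*\eta}\ge\frac c{k^2},\qquad
c=\frac{E_*/2}{\delta+\epsilon_b+(2\pi T)^2/\Omega+E_*\eta}.
$$

By comparison, $\kappa\ge c\kappa_2$. The condition $c\kappa_2>1$ is Eq. (9).

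Let $T_+$ be the right side of Eq. (8). Since $\eta$ is increasing, Eq. (9) implies

$$
(2\pi T_c)^2\ge\Omega\Big\{\Big[\frac{\kappa_2}2-\eta(T_+)\Big]E_*-\epsilon_b-\delta\Big\}.
$$

Together with Eq. (8), this proves Eq. (10) and its error estimate, with $\sqrt{\kappa_2/2}/2\pi=0.1292\ldots$

*Equation (12).* On the Fermi surface $\epsilon_q\le2\epsilon_b$. Dropping $\delta$ and $L$ from $X$, and using Eq. (S1) with $M=\nu^2/[\epsilon_b(\Omega+2\epsilon_b)]$, we find

$$
\lambda_0(\nu)\le\frac a{\sqrt{2M}}=\frac{E_*}{2|\nu|}\sqrt{1+\frac\Omega{2\epsilon_b}} .
$$

Equation (S4) then gives Eq. (12).

*Equation (11).* Let $\nu>0$, and choose any $M\ge(\delta+\nu^2/\Omega)/\epsilon_b$. By Eq. (S2), $X/\epsilon_b\le A+B$, where

$$
A=1-\cos\theta+M,\qquad B=\frac{a\nu}{E_F|\sin\theta|}.
$$

Since $A\ge M$,

$$
\frac1{A+B}\ge\frac1A\Big(1-\frac B{M+B}\Big).
$$

Substitute $\tan(\theta/2)=\zeta\tan(\phi/2)$ with $\zeta=\sqrt{M/(M+2)}$. Then $d\theta/A=d\phi/\sqrt{M(M+2)}$ and $|\sin\theta|\ge\zeta|\sin\phi|$. It follows that

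$$
\frac B{M+B}\le\frac v{v+|\sin\phi|},\qquad v=\frac{a\nu}{E_FM\zeta}.
$$

Averaging over $\phi$, and using $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$, gives

$$
\lambda_0(\nu)\ge\frac a{\sqrt{M(M+2)}}\Big[1-v\ln\Big(1+\frac1v\Big)\Big].\tag{S6}
$$

Next, $X\ge\epsilon_b(1-\cos\theta)$ at every frequency, including zero. Therefore

$$
\lambda_0(\nu)-\lambda_\ell(\nu)\le a\Big\langle\frac{1-\cos\ell\theta}{1-\cos\theta}\Big\rangle=\ell a.\tag{S7}
$$

The trial vector $y=(1,0,0,\dots)$ then gives

$$
Q_\ell[y]=1+\lambda_0(0)-\lambda_\ell(0)-\lambda_\ell(\nu_1)\le b_\ell-\lambda_0(\nu_1).
$$

Now take $M=M_\ell$ and $\nu=\nu_1$ in Eq. (S6). The prefactor equals $5b_\ell/4$, and

$$
v=\frac{5b_\ell}4\,\frac{\nu_1}{E_F}\,\frac{M_\ell+2}{M_\ell}.
$$

Suppose $\nu_1$ is at most the minimum in Eq. (11). The first entry guarantees that $M_\ell$ is an admissible choice, and the second guarantees $v\le3/40$. The increasing function $v\ln(1+1/v)$ equals $0.1997<1/5$ at $v=3/40$. Hence $\lambda_0(\nu_1)>b_\ell$ and $Q_\ell[y]<0$, which proves Eq. (11).

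Finally, $\epsilon_bM_0$ is bounded above and below by constant multiples of $E_*^2/(E_*+\epsilon_b)$. Combining Eq. (11) with the smaller of the bounds (8) and (12) gives Eq. (13).

## Asymmetric couplings

Keep equal masses and populations, but allow arbitrary $g_{11}$, $g_{22}$, $g_{F1}$, and $g_{F2}$. In Eq. (2), use $g=(g_{11}+g_{22})/2$ and $g_F=(g_{F1}-g_{F2})/2$.

The spin and density modes now mix, but the spin-spin element of the matrix $K$ is unchanged. For a stable mixture, the Cauchy-Schwarz inequality gives

$$
w^{\mathsf T}K^{-1}w\ge\frac{(w\cdot e)^2}{e^{\mathsf T}Ke},\qquad e=(1,-1).
$$

The right side is the interaction in Eq. (3). The $s$-wave lower bounds (9) and (11) therefore remain valid.

Asymmetry only sets a minimum detuning. With $g'_{ij}=g_{ij}-N_0g_{Fi}g_{Fj}$, the static energy is positive in all directions when its density stiffness $\Sigma=g'_{11}+g'_{22}+2g'_{12}$ is positive and

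$$
\delta>\frac{N(g'_{11}-g'_{22})^2}{2\Sigma}.
$$

For example, let the fermions couple to one component only, with $g_{11}=g_{22}$ and $g'_{ii}\ge0$. For $\delta<\Omega$, the right side is then at most $E_*^2/(\Omega-\delta)$. This is negligible compared with $E_*$ when $\Omega\gg E_*$, so the $\sqrt{E_*\Omega}$ lower bound survives in the linearly stable mixture.
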